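# Convex Sum Rules and Loss of Correspondence in Smooth Hamiltonian Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how classical transport constrains the band slopes of a smooth quantum Hamiltonian ratchet. The quantum sum rule extends to one inequality for every convex function of the velocity. These inequalities are complete: every pair of classical and quantum velocity distributions which they allow is realized to arbitrary accuracy. In particular, there are $C^\infty$ ratchets in one dimension where nearly all trajectories move at unit speed while, along a sequence $\hbar\to0$, nearly all band slopes are close to zero. The proof uses a general bound showing that the asymptotic quantum velocity is reached on the scale of the Heisenberg time.

---

A periodically driven particle can drift through a lattice without bias or friction [1]. Schanz, Otto, Ketzmerick, and Dittrich explained this by a sum rule for the invariant sets of phase space and found an analogous rule for the slopes of the quasienergy bands [2,3]. They concluded, by a semiclassical argument, that quantum transport persists forever and approaches classical transport once $\hbar$ resolves the major invariant sets.

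Asch and Knauf had independently conjectured that, in a static periodic potential, the distribution of band slopes converges to that of the classical asymptotic velocities. They proved this for ergodic and separable systems, and up to an error $O(E^{-1/2})$ at high energy $E$. In general they confined the slopes to the convex hull of the classical velocities [4,5]. Eigenstates that ignore classical boundaries are known from disordered chains and from systems with many unit cells [6]. These do not decide what happens for one fixed smooth periodic Hamiltonian as $\hbar\to0$.

Here we answer this question for driven systems with a compact unit cell, with three conclusions: (i) The asymptotic quantum velocity is reached on the scale of the Heisenberg time, whatever the classical dynamics. (ii) Every semiclassical limit of the slope distribution lies below the classical distribution in convex order. (iii) Up to an arbitrarily small error, every distribution below the classical one can occur. Quantum transport can even be suppressed almost completely, and the slope distribution need not have a semiclassical limit.

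Let $H(x,p,t)$ be $C^\infty$ with period 1 in each argument. The unit cell is then a torus, as in the minimal model of Ref. [2]. Let $F$ be the map over one period and $d(x,p)$ the displacement in $x$ during that period. The averages $d_t=t^{-1}\sum_{0\le i<t}d\circ F^i$ converge almost everywhere to the asymptotic velocity $\bar v$. Its distribution $\nu_{\rm cl}$ with respect to area has mean zero, which is the classical sum rule.

We set $h=2\pi\hbar=1/N$ and use Weyl quantization $a\mapsto{\rm Op}(a)$ on $L^2(\mathbb R)$. Let $U$ be the Floquet operator and $W_z$ the phase-space translation by $z$. An operator commuting with all $W_z$, $z\in\mathbb Z^2$, decomposes into $N\times N$ matrices $A(k,\theta)$. Here $k\in[0,1)$ is the quasimomentum and $\theta\in[0,1)$ is the second Bloch phase. We write

$$
\langle A\rangle=\frac1N\iint{\rm Tr}\,A\;dk\,d\theta,\qquad A_t=\frac1t\sum_{0\le i<t}U^{-i}AU^i ,
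$$

and $\|A\|_1=\langle|A|\rangle$, $\|A\|_2^2=\langle A^\dagger A\rangle$. Note that $\langle{\rm Op}(a)\rangle=\int a$.

The velocity operator is $v=U^\dagger xU-x$. Its long-time average $v_\infty$ has the band slopes as eigenvalues [2,4], and $\nu_N$ denotes their distribution over all bands and Bloch phases. Distributions are compared in the Kantorovich distance. By Lidskii's inequality, the eigenvalue distributions of Hermitian $A$ and $B$ are within $\|A-B\|_1$ of each other.

Besides the symbol calculus we use Egorov's theorem [7,8], which gives, in operator norm,

$$
U^{-q}{\rm Op}(a)U^q={\rm Op}(a\circ F^q)+O(h^2),\qquad v={\rm Op}(d)+O(h).\tag{1}
$$

For fixed $q$, the constants are controlled by a fixed finite number of derivatives of $H$ and $a$. For compactly supported $a$, the first relation also holds for the transport of half-densities by a diffeomorphism of the $x$ axis [7]. For real periodic $a$, the eigenvalue distribution of ${\rm Op}(a)$ tends to the distribution of $a$.

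We first show that *for every $H$ there is a constant $C$ such that, for all $N$ and $t$,*

$$
\|v_t-v_\infty\|_2^2\le C\,N/t .\tag{2}
$$

The idea is that level repulsion [9] bends the bands, while periodicity in $k$ limits the total bending.

Fix $\theta$ and let a prime on a matrix denote $\partial_k$. Since $U(k)$ is generated by $H(x,p+hk,t)$, both $U'$ and $U''$ are bounded uniformly in $N$. We have $U'=iUA$ with $A=-2\pi v$, so $A$ and $A'$ are bounded too. At each $k$ choose an eigenbasis of $U$, with eigenvalues $z_j=e^{i\lambda_j}$, which diagonalizes $A$ within every eigenspace. Then $v_\infty$ is the diagonal part of $v$.

Let $\mathcal K(\lambda)=\sum_n(1-1/t)^{|n|}e^{in\lambda}$ be the Poisson kernel. Let $G$ be the periodic function of mean zero with $G''=\mathcal K-1$; it satisfies $|G'|\le\pi$. The function

$$
Q(k)=\sum_{j,l}G(\lambda_j-\lambda_l)=-\sum_{n\ne0}\frac{(1-1/t)^{|n|}}{n^2}\,|{\rm Tr}\,U^n|^2
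$$

is smooth and periodic in $k$, even at degeneracies. We differentiate it twice, using $({\rm Tr}\,U^n)'=in\,{\rm Tr}(U^nA)$ and $(U^n)'_{jl}=iz_jA_{jl}(z_j^n-z_l^n)/(z_j-z_l)$. With $Y(\lambda)=\sum_lG'(\lambda-\lambda_l)$, this gives

$$
\begin{aligned}
Q''={}&\sum_{j,l}G''(\lambda_j-\lambda_l)(A_{jj}-A_{ll})^2+2\sum_jY(\lambda_j)(A')_{jj}\\
&+\sum_{z_j\ne z_l}|A_{jl}|^2\cot\frac{\lambda_j-\lambda_l}{2}\,[Y(\lambda_j)-Y(\lambda_l)] .
\end{aligned}\tag{3}
$$

The first two sums are at least $-CN^2$, because $G''\ge-1$ and $|Y|\le\pi N$. In the third sum we may assume, by symmetry, that $\Delta=\lambda_j-\lambda_l\in(0,\pi]$. Since $Y'(\lambda)\ge\mathcal K(\lambda-\lambda_l)-N$ and $\mathcal K$ decreases on $[0,\pi]$,

$$
Y(\lambda_j)-Y(\lambda_l)\ge\Delta\,[\mathcal K(\Delta)-N].
$$

Now $\Delta\cot(\Delta/2)$ lies in $[0,2]$ and exceeds 1 for $\Delta\le\pi/2$, while $\mathcal K(\Delta)\le1$ for $\Delta\ge\pi/2$. The coefficient of $|A_{jl}|^2$ in Eq. (3) is therefore at least $\mathcal K(\Delta)-2N-1$. As $\int Q''dk=0$, we obtain

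$$
\int\sum_{z_j\ne z_l}|A_{jl}|^2\,\mathcal K(\lambda_j-\lambda_l)\,dk\le CN^2 .
$$

Time averaging multiplies $|A_{jl}|^2$ by at most $\min\{1,[t\sin(\Delta/2)]^{-2}\}\le5\mathcal K(\Delta)/t$. This proves Eq. (2).

Earlier convergence rates for periodic operators concern individual states and have constants exponential in the period [10]. Equation (2) concerns the mean over states and is linear in the number of bands.

It also gives a sum rule for any region with a small leak. Let $\Pi$ be a lattice-periodic projector and $\gamma=N\|[U,\Pi]\|_1$, which measures the number of channels through its boundary. Then $|\langle\Pi v_t\rangle-\langle\Pi v\rangle|\le Ct\gamma/N$. Choosing $t\approx N\gamma^{-2/3}$ in Eq. (2) gives $|\langle\Pi v_\infty\rangle-\langle\Pi v\rangle|\le C\gamma^{1/3}$.

For conclusion (ii) we use the time-averaging argument of Ref. [4]. In the basis above, $v_t$ and $v_\infty$ have the same diagonal. Jensen's inequality gives $\langle\Psi(v_\infty)\rangle\le\langle\Psi(v_t)\rangle$ for convex $\Psi$. Let $N\to\infty$ using Eq. (1), and then $t\to\infty$. *Every limit point $\mu$ of $\nu_N$ satisfies*

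$$
\int\Psi\,d\mu\le\int\Psi\,d\nu_{\rm cl}\qquad\text{for all convex }\Psi .\tag{4}
$$

We write this as $\mu\preceq\nu_{\rm cl}$. The choices $\Psi(v)=\pm v$ recover the sum rule of Ref. [2] for the whole cell.

Our main result is the converse. *Let $\mu\preceq\nu$ be compactly supported probability measures of mean zero, and let $\varepsilon_0>0$. There is a single $C^\infty$ Hamiltonian, independent of $\hbar$, and there are sequences $N_r,N_r'\to\infty$ such that*

$$
{\rm dist}(\nu_{\rm cl},\nu)<\varepsilon_0,\qquad{\rm dist}(\nu_{N_r},\mu)<\varepsilon_0,\qquad{\rm dist}(\nu_{N_r'},\nu)<\varepsilon_0 .\tag{5}
$$

The mechanism is a grating finer than the wavelength. It deflects classical trajectories away from a passage between regions of different velocity, but leaves waves almost unaffected. We repeat it on infinitely many scales. The successive approximation by maps with periodic regions follows the spirit of Anosov and Katok [11]. Building return maps from shears is an idea of Turaev [12].

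It suffices to treat integers $v_1,\dots,v_m$ with sum zero, divided into groups of consecutive indices, and the measures

$$
\nu=\frac1m\sum_l\delta_{v_l},\qquad\mu=\frac1m\sum_l\delta_{y_l},
$$

where $y_l$ is the mean over the group containing $l$. Indeed, by Strassen's theorem [13], any $\mu\preceq\nu$ are the laws of random variables $Y,X$ with $\mathbb E(X|Y)=Y$. Sample many values of $Y$, and for each of them many values of $X$. After rounding, the law of large numbers gives approximations of the stated form with rational $v_l$. A common denominator $b$ is supplied by $H\to H(bx,p,t)/b$, which divides all velocities by $b$ and replaces $N$ by $bN$.

Fix $0<\varepsilon<1/10$. From now on, constants in $O(\varepsilon)$ depend only on $v_1,\dots,v_m$. Let $\pi$ permute each group cyclically. The *lane* $\Sigma_l$ is the strip $|p-p_l|\le(1-\varepsilon)/2m$, with $p_l=(l-\frac12)/m$. Smoothing step functions symmetrically in the gaps between lanes, we obtain periodic functions $T(p)$ and $y(p)$ with $T'=v_l$ and $y=y_l$ near $\Sigma_l$. Write $\hat y={\rm Op}(y)$.

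During $\frac12\le t\le\frac34$, our Hamiltonians equal $T(p)$ times a bump function of integral one. At all other times they are supported in the open rectangles, one per group, spanned by $0<x<1$ and the lanes of that group. Before $t=\frac12$ they are supported inside the lanes. Consequently $y\circ F=y$, and $|\bar v|\le\max|v_l|+2$. An orbit which stays in $\Sigma_l$ advances exactly $v_l$ cells per period.

The following structure will be reproduced on every scale. A *track* is a smooth $L$-periodic velocity field $u(x)\ge0$ which vanishes in $[0,L]$ exactly on three disjoint intervals $I_-<I<I_+$. It equals a constant $w>0$ on three intervals of length at least $10w$. One is the *gate*, centered at $0\equiv L$. The others are the *stations*, between $I$ and $I_\pm$. Let $f$ be the time-one map of $u$ and $\hat f(x,p)=(f(x),p/f'(x))$ its lift.

*Rooms* are disjoint rectangles $R_{jl}=(x_j,p_l)+[0,L]\times[-c,c]$, $1\le j\le J$, in the interior of $\Sigma_l$ and in $0<x<1$. We also fix two slots, $\mathcal A=[\varepsilon,1-3\varepsilon]$ and $\mathcal B=[1-2\varepsilon,1-\varepsilon]$.

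We call $H$ *admissible* if there are a track, rooms, and a time $q$ such that, on the torus and in room coordinates, each $z=(x,p)\in R_{jl}$ satisfies

$$
F^qz=\begin{cases}
\hat f(z)\ \text{ in the coordinates of }R_{jl},& f(x)\le L,\\
(f(x)-L,\,p)\in R_{jl},& f(x)\in L+w\mathcal B,\\
(f(x)-L,\,p)\in R_{j,\pi l},& f(x)\in L+w\mathcal A .
\end{cases}\tag{6}
$$

In these three cases the points $F^iz$, $0<i<q$, must lie in no room. In the first two cases they must lie in $\Sigma_l$. Nothing is required for other $z$.

The rectangles $I\times[-c,c]$ are fixed by $F^q$. Their images under $F$ form disjoint invariant *towers* with velocities $v_l$ and total area $\alpha=2c|I|qJm$.

An admissible $H$ with $q=J=1$ and $\alpha>1-3\varepsilon$ exists. Take rooms which nearly fill the lanes, $I$ nearly as long as the cell, and $u$ very small. Then Eq. (6) prescribes an area-preserving embedding of finitely many disjoint discs in each group rectangle. By isotopy extension and the theorems of Moser and Smale [14], it extends to a Hamiltonian map with compact support in that rectangle. We let this map act during $\frac34\le t\le1$.

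The central step is the following. *Let $H$ be admissible with $\alpha>1-3\varepsilon$. Fix $r$ and a time window before $t=\frac12$ which precedes all times at which $H\neq0$. For a sequence $\Phi\to0$ there are admissible Hamiltonians $H_\Phi$, again with tower area above $1-3\varepsilon$ and with rooms inside the old ones, and integers $N(\Phi)\to\infty$. The difference $H_\Phi-H$ is supported in the old rooms and the window, tends to zero in $C^r$, and*

$$
\limsup_{\Phi\to0}\ \|(v-\hat y)_{N^2}\|_1=O(\varepsilon).\tag{7}
$$

We may assume that $r$ is large enough for Eq. (1) to hold uniformly in $\Phi$. Choose $(1-\varepsilon)c<c'<c_1<c$ and $\eta>0$ with $(1-\eta)^2(c'/c)\alpha>1-3\varepsilon$. Put $K=\lceil2/\varepsilon\rceil$ and $\Lambda=(9K+3)/c_1$. We make four modifications, the same in every room.

First we open the track. Let $u_\Phi=u+\Phi\omega$, where $\omega\ge0$ is smooth, equals 1 near $I$ and $\Lambda$ near $I_\pm$, and vanishes on the gate and stations. For small $\Phi$ we have $u_\Phi\ge\Phi$ everywhere, and $u_\Phi\ge\Lambda\Phi$ outside the arc between the stations. In the coordinates

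$$
\tau=\int_0^x\frac{dx}{u_\Phi},\qquad e=\frac{u_\Phi\,p}{\Phi},
$$

the lifted time-one map $\hat f_\Phi$ is $(\tau,e)\mapsto(\tau+1,e)$. We restrict $\Phi$ to values for which the transit time $\Theta=\tau(L)$ is an integer. It obeys $|I|/\Phi\le\Theta\le L/\Phi$. Choose unit $\tau$ intervals with integer endpoints: $D_0$ inside $I$, and $D_\pm$ well inside the stations. On each we use the coordinate $\sigma=\tau\bmod1$.

Second we install the next tracks. Set

$$
n=\lfloor\Phi^{-1/[2r(r+1)]}\rfloor,\qquad\tilde w=n^{-r-1},\qquad\tilde L=(1-\eta)/n .
$$

Cut $0\le\sigma\le1$ into $n$ equal stripes and center an interval $[\sigma_i,\sigma_i+\tilde L]$ in each. On it put the track $\tilde w\,u_*((\sigma-\sigma_i)/\tilde L)$. The shape $u_*$ is fixed, equals 1 on its gate and stations, and has a middle zero interval of length at least $1-\eta$. Continue this field a little past both ends and cut it off within the stripe. Let $\tilde f$ be its time-one map. We apply the lift of $\tilde f$ in $D_+$. The new rooms lie over these intervals in $D_0$, where $x=\Phi\sigma+{\rm const}$ and $p=e$, and have half-height $c'$.

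After $\tilde f$, the points to which Eq. (6) applies lie in the *pieces*

$$
\sigma_i+[\tilde w,\tilde L],\qquad\sigma_i+\tilde L+\tilde w\mathcal B,\qquad\sigma_i+\tilde L+\tilde w\mathcal A .
$$

Pieces of the first type must stay in place. The others must move by $-\tilde L$, and only the third type may change lane.

Give each piece a label $\kappa\in\{1,\dots,3K\}$ encoding its type and $\lfloor K\sigma_i\rfloor$. Pieces with one label lie in an interval of length $2/K\le\varepsilon$. Hence a shift $\delta_+(\kappa)$, with $|\delta_+|\le2$, moves all of them into $\mathcal B$ for the first two types, or into $\mathcal A$ for the third. Put $\delta_-=-\delta_+$ for the first type and $\delta_-=-\delta_+-\tilde L$ otherwise.

Third we add the gratings. In $D_\pm$ we apply the kick $e\mapsto e+g_\pm'(\sigma)$, generated by $-\Phi g_\pm$. Here $g_+'=3\kappa$ on each piece, and $g_-'=-3\kappa$ on that piece shifted by $\delta_++\delta_-$. We build $g_\pm$ from linear functions vanishing at $\sigma_i$, cut off within $\varepsilon\tilde w/3$ of each piece. Then

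$$
|g_\pm|\le C/n,\qquad\|g_\pm\|_{C^r}\le C\tilde w^{-r}.\tag{8}
$$

Fourth we add delays which depend on $e$. On $I_\pm$ we have $e=\Lambda p$, and $\hat f_\Phi$ is the translation $\Gamma$ by $\Lambda\Phi$. Let $Z_\pm$ be the time-one map of $\Phi\,\zeta_\pm(x)\,b_\pm(\Lambda p)$. The function $\zeta_\pm$ rises from 0 to 1 well inside $I_\pm$. The function $b_\pm$ is supported in $[\frac32,9K+2]$, with $b_\pm'=\delta_\pm(\kappa)$ on $[3\kappa-1,3\kappa+1]$. We replace $\Gamma$ by $Z_\pm\Gamma Z_\pm^{-1}$, which differs from $\Gamma$ only near the support of $\zeta_\pm'$. A particle crossing $I_\pm$ with $|e-3\kappa|\le1$ has its $\tau$ shifted by exactly $\delta_\pm(\kappa)$, and leaves with $e$ unchanged.

Let $P$ consist of the lift of $\tilde f$, followed by the kicks, the maps $\Gamma^{-1}Z_\pm\Gamma Z_\pm^{-1}$, and $\hat f^{-1}\hat f_\Phi$. We cut off their Hamiltonians between $|p|=c_1$ and $|p|=c$, leaving them unchanged near $|p|\le c_1$. Their $C^r$ norms are $O(1/n)$, $O(\Phi^{1/2})$, $O(\Phi)$, and $O(\Phi)$, respectively. Letting them act successively in the time window defines $H_\Phi$. Its map is $F_\Phi=F\circ P$, and its return map is $F^q\circ P$ wherever Eq. (6) applies.

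Now follow a point of a new room to which Eq. (6) is to apply. In $D_+$ it receives the lift of $\tilde f$ and is kicked to $|e-3\kappa|\le1$. The delay in $I_+$ sends it through the old gate in slot $\mathcal B$, or in slot $\mathcal A$ if its piece is of the third type. It is delayed again in $I_-$ and kicked back in $D_-$. It first returns to $D_0$ after exactly $\Theta$ steps of length $q$, shifted by $\delta_++\delta_-$. Throughout, $|p|\le c_1$ by the choice of $\Lambda$.

Thus $H_\Phi$ is admissible with return time $q\Theta$ and $nJ$ rooms per lane. Its tower area is at least

$$
2c'\,(1-\eta)\Phi\tilde L\cdot q\Theta\cdot nJm\ \ge\ (1-\eta)^2(c'/c)\,\alpha\ >\ 1-3\varepsilon .
$$

To follow quantum states along the same track, we need a local form of Schur's lemma. It belongs to the standard theory of Fourier integral operators, and we include a proof because uniformity matters. *Let $\Omega$ be an open rectangle, and let $V$ be unitary with $[V,{\rm Op}(a)]=O(h^2)$ for all $a\in C_c^\infty(\Omega)$. For each $\chi\in C_c^\infty(\Omega)$ there is a phase $\beta$, depending on $h$, such that*

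$$
(V-e^{i\beta})\,{\rm Op}(\chi)=O(h).\tag{9}
$$

Take a compact rectangle $\Omega'\subset\Omega$ containing ${\rm supp}\,\chi$ in its interior. Let $b$ and its translate by $z$ be supported in the interior of $\Omega'$. On the range of ${\rm Op}(b)$, the translation $W_z$ agrees up to $O(h^\infty)$ with $\exp[i\,{\rm Op}(a_z)/\hbar]$, where $a_z$ is its linear generator cut off outside $\Omega'$. By hypothesis, this exponential commutes with $V$ up to $O(h)$. The hypothesis also gives $V{\rm Op}(b)={\rm Op}(b')V{\rm Op}(b)+O(h^2)$ if $b'\in C_c^\infty(\Omega)$ equals 1 near ${\rm supp}\,b$. Therefore

$$
(W_z^\dagger VW_z-V)\,{\rm Op}(b)=O(h).\tag{10}
$$

For a smooth weight $\rho$ of small support and integral one,

$$
\int\rho(z)\,W_z^\dagger VW_z\,dz={\rm Op}(a_V),\qquad a_V(z)=h\,{\rm Tr}\,[V\,{\rm Op}(\rho(\cdot-z))].
$$

The trace norm of ${\rm Op}(\rho)$ is $O(1/h)$, and the same holds for derivatives of $\rho$. So all derivatives of $a_V$ are bounded. By Eq. (10), $a_V$ and each of its derivatives are constant up to $O(h)$ near ${\rm supp}\,\chi$. Hence $V{\rm Op}(\chi)$ equals a constant times ${\rm Op}(\chi)$, up to $O(h)$. Unitarity makes the modulus of this constant $1+O(h)$, which proves Eq. (9). Only finitely many of the assumed commutator bounds enter the error.

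We now choose $N=\lfloor\sqrt n/\Phi\rfloor$, so that $M=\Phi N\sim\sqrt n$. Take a normalized $\varphi\in C_c^\infty(-1,1)$, and in room coordinates define the wave packets

$$
\psi_{\tau_0,e}(x)=(\varepsilon u_\Phi)^{-1/2}\,\varphi\Big(\frac{\tau-\tau_0}{\varepsilon}\Big)\,e^{2\pi iMe\tau},
\qquad|e|\le c',\quad\tau_0\bmod1\in[3\varepsilon,1-5\varepsilon].\tag{11}
$$

Their wavelength in $\tau$ is at least of order $n^{-1/2}$, far larger than the stripe width $1/n$.

Up to $O(h^\infty)$, the momentum of such a packet lies within any fixed distance of the values of $e\Phi/u_\Phi$ on its support. To see this, put $x=x_0+u_0\xi$, where $x_0$ is the center of the packet and $u_0=u_\Phi(x_0)\ge\Phi$. On the support, $u_\Phi/u_0$ is bounded above and below, and both it and $\tau$ have bounded $\xi$ derivatives. The phase of the Fourier integral has $\xi$ derivative $2\pi M(u_0/\Phi)(e\Phi/u_\Phi-p)$. Each integration by parts therefore gains a factor $1/M$, and $M$ exceeds a positive power of $N$.

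Every packet is thus localized in a fixed compact subset of one of four rectangles independent of $\Phi$:

- one over the arc between the stations, including them, with $|p|<c_1$;
- two over the remaining parts of $0<x<L-w$, overlapping the stations, with $|p|<1.4/\Lambda$;
- one over the interior of $L-w+w\mathcal A$, with $|p|<c_1$.

The delays act on none of these rectangles. On the first three, $F_\Phi^q$ consists of the lift of $\tilde f$, the kicks, and $\hat f_\Phi$. It is quantized by transport of half-densities and multiplication by $e^{2\pi iMg_\pm}$. On the fourth, it is a translation into room $R_{j,\pi l}$. By Eqs. (1) and (9), $U^q$ acts on each packet as these explicit operators do, up to a phase, a lattice translation, and an error $O(h)$ uniform in $\Phi$.

Transport by $f_\Phi$ takes $\psi_{\tau_0,e}$ exactly to $\psi_{\tau_0+1,e}$, up to a phase. The other factors act only during the two steps which start in $D_\pm$. By Eq. (8), each kick changes the packet by $O(M/n)$. Transport by $\tilde f$ changes it by $O(\tilde w(M+n))$, as one sees by applying the generator to the packet. Both errors tend to zero, and so does the accumulated error $O(\Theta h)=O(1/M)$. Hence, uniformly over the packets in Eq. (11),

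$$
U^{q\Theta}\psi^{(j,l)}_{\tau_0,e}=e^{i\beta}\,W_z\,\psi^{(j,\pi l)}_{\tau_0,e}+o(1),\qquad z\in\mathbb Z^2 .\tag{12}
$$

The packets miss the gratings and change lane, although the classical towers of $F_\Phi$ never do.

To deduce Eq. (7), let $S_0$ be the sign of $(v-\hat y)_{N^2}$ and put $S=N^{-2}\sum_{0\le i<N^2}U^iS_0U^{-i}$. Then

$$
\|(v-\hat y)_{N^2}\|_1=\langle S(v-\hat y)\rangle,\qquad\|S\|\le1,\qquad\|U^{-t}SU^t-S\|\le2t/N^2 .\tag{13}
$$

Packets supported in $I$ are, up to phases, translates $W_z\psi_0$ of $\psi_0(x)=(\varepsilon\Phi)^{-1/2}\varphi(x/\varepsilon\Phi)$. The function $s_\Phi(z)=(W_z\psi_0,SW_z\psi_0)$ is periodic and bounded by 1. Pass to any subsequence along which it converges weakly to a function $s$.

For a Fourier mode $a$, the numbers $\int s_\Phi a$ and $\langle S\,{\rm Op}(a)\rangle$ differ by the factor $(\psi_0,{\rm Op}(\bar a)\psi_0)$. This factor tends to 1, because the position and momentum widths of $\psi_0$ tend to zero. Hence $\langle S\,{\rm Op}(a)\rangle\to\int sa$ for all smooth periodic $a$. Since $H_\Phi\to H$ in $C^r$, Eqs. (1) and (13) imply $s\circ F=s$, and therefore

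$$
\langle S(v-\hat y)\rangle\to\int s\,(d-y)=\int s\,(\bar v-y)=q\sum_{j,l}(v_l-y_l)\,s_{jl}+O(\varepsilon).\tag{14}
$$

Here $d$ and $\bar v$ belong to the unperturbed map $F$, and $s_{jl}$ is the integral of $s$ over $I\times[-c,c]$ in $R_{jl}$. The error comes from the complement of the towers.

The centers of the packets in Eq. (11) fill all but a fraction $9\varepsilon$ of this rectangle, asymptotically. Since $q\Theta=O(N)$, Eqs. (12) and (13) give $|s_{jl}-s_{j,\pi l}|\le18\varepsilon\cdot2c|I|$. The numbers $v_l-y_l$ sum to zero over each cycle of $\pi$. So the sum in Eq. (14) is $O(\varepsilon)\alpha$, and Eq. (7) follows.

For the third inequality in Eq. (5), keep an admissible $H$ with $\alpha>1-3\varepsilon$ fixed and let $N\to\infty$. Take smooth cutoffs which nearly fill the rectangles $I\times[-c,c]$, multiply them by $v_l$, and transport them around the towers. This gives a smooth function $a=a\circ F$ with $\int|\bar v-a|=O(\varepsilon)$, whose distribution is within $O(\varepsilon)$ of $\nu$.

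Choose $t_0$ with $\int|d_{t_0}-a|=O(\varepsilon)$, and set $t=t_0\lfloor N^{3/2}\rfloor$. The operator $v_t$ is an average of conjugates of $v_{t_0}$. By Eq. (1), these conjugations change ${\rm Op}(a)$ by $O(th^2)\to0$. Thus, for all large $N$,

$$
\|v_t-{\rm Op}(a)\|_1=O(\varepsilon).\tag{15}
$$

We now iterate. At stage $r$, apply the central step in the window $[2^{-r-1},2^{-r}]$, with a perturbation of $C^r$ norm below $2^{-r}$. Choose $N_r\ge r$ at which the norm in Eq. (7) is $O(\varepsilon)$. Then choose $N_r'\ge r$ at which Eq. (15) holds and the eigenvalue distribution of ${\rm Op}(a)$ is within $O(\varepsilon)$ of $\nu$.

Both estimates involve a fixed $N$ and a finite time. They survive, with doubled constants, if all later perturbations are sufficiently small. With this choice the Hamiltonians converge in $C^\infty$ to a limit $H$ which satisfies all of these estimates.

Classically, consider the limit points of the towers in $\Sigma_l$ as $r\to\infty$. They form a compact set of area at least $(1-3\varepsilon)/m$. By continuity, their orbits under the limiting map stay in $\Sigma_l$, so they have velocity $v_l$. Hence ${\rm dist}(\nu_{\rm cl},\nu)=O(\varepsilon)$.

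Quantum mechanically, $\hat y$ commutes with $T(p)$, and $y$ is locally constant near the support of the rest of $H$. Therefore $[U,\hat y]=O(h^\infty)$ and $\hat y_{N^2}-\hat y\to0$. By Eq. (2), $\|v_{N^2}-v_\infty\|_1\to0$ as well. Along $N_r$ this gives

$$
\|v_\infty-\hat y\|_1\le O(\varepsilon)+o(1),\tag{16}
$$

and the distribution of $\hat y$ is within $O(\varepsilon)$ of $\mu$. Along $N_r'$, Eqs. (2) and (15) give ${\rm dist}(\nu_N,\nu)\le O(\varepsilon)+o(1)$. Taking $\varepsilon$ small and discarding finitely many terms completes the proof of Eq. (5).

The simplest case has two lanes with $v_{1,2}=\pm1$ in a single group, so that $y=0$. Two classical invariant sets, lying in disjoint strips and each of area nearly $\frac12$, transport at velocities $\pm1$. Yet by Eq. (16) the mean absolute band slope is $O(\varepsilon)$ for arbitrarily small $\hbar$. Along this sequence, any ensemble whose density matrix is bounded by a fixed multiple of the uniform one has asymptotic drift $O(\varepsilon)$. Along a second sequence the classical velocities reappear. Resolving the major invariant sets is therefore not sufficient for correspondence at infinite time.

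Our examples are highly degenerate. They are smooth but not analytic, they are not of the form $T(p)+V(x,t)$, and we do not claim that their transporting sets are chaotic. They leave open whether correspondence holds for typical ratchets, and they do not decide the conjecture of Refs. [4,5] for static potentials. For general smooth ratchets on the torus, Eqs. (4) and (5) identify the closure of the set of possible classical and limiting quantum velocity distributions: it consists exactly of the mean-zero pairs in convex order.

---

[1] S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[2] H. Schanz, M.-F. Otto, R. Ketzmerick, and T. Dittrich, Phys. Rev. Lett. **87**, 070601 (2001).

[3] H. Schanz, T. Dittrich, and R. Ketzmerick, Phys. Rev. E **71**, 026228 (2005).

[4] J. Asch and A. Knauf, Nonlinearity **11**, 175 (1998).

[5] J. Asch and A. Knauf, Commun. Math. Phys. **205**, 113 (1999).

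[6] L. Hufnagel, R. Ketzmerick, M.-F. Otto, and H. Schanz, Phys. Rev. Lett. **89**, 154101 (2002); A. Bäcker, R. Ketzmerick, and A. G. Monastra, Phys. Rev. Lett. **94**, 054102 (2005).

[7] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012), Chaps. 4, 9, and 11.

[8] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[9] P. Pechukas, Phys. Rev. Lett. **51**, 943 (1983); T. Yukawa, Phys. Rev. Lett. **54**, 1883 (1985).

[10] J. Fillman, arXiv:1603.01173; G. Young, arXiv:2109.12096; M. Gomez Solis, arXiv:2611.01303.

[11] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).

[12] D. Turaev, Nonlinearity **16**, 123 (2003).

[13] V. Strassen, Ann. Math. Statist. **36**, 423 (1965).

[14] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965); S. Smale, Proc. Amer. Math. Soc. **10**, 621 (1959).
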